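# Quantum Dynamical Tunneling Breaks Classical Conserved Quantities at a Topological Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantitative forms of the quantum breaking of the conserved quantity $T$ in pseudointegrable billiards. In every pseudointegrable polygon, the off-diagonal matrix elements of $\hat T$ are given exactly by corner amplitudes. They obey a golden rule whose constant is fixed by the topology of the invariant surface, and the mean uncertainty of $\hat T$ up to energy $E$ is at least $cE^{-1/3}$. In a class of polygons containing all pseudointegrable right triangles, every single eigenstate has uncertainty at least $cE^{-4}$. For almost every barrier billiard, a positive proportion of the eigenstates have uncertainty above a fixed negative power of $\log E$. In these billiards $T$ is therefore not recovered at any power-law rate.

## I. Introduction

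Dynamical tunneling carries a quantum particle between regions of phase space that classical motion keeps apart, although no energy barrier separates them [1]. Kong, Gong and Wu [2] found that in pseudointegrable systems it can destroy a conserved quantity of the whole system. In this paper we bound the size of this effect from below and compute its rate.

The standard pseudointegrable systems [3] are billiards in rational polygons. Let $\Omega$ be a simply connected polygon with one horizontal side and angles $\alpha_p=\pi m_p/n_p\le 2\pi$, in lowest terms. An angle $2\pi$ is the tip of a barrier. If $N$ is the least common multiple of the $n_p$ and $\theta$ is the direction of the momentum, the classical motion conserves

$$T=\cos N\theta .$$

We call a vertex *singular* if $m_p>1$, and assume throughout that there is at least one.

The rigorous results on the breaking of $T$ have been qualitative. Reference [2] showed that no eigenstate of a pseudointegrable right triangle has a sharp value of $T$, and McCartin [4] had classified the polygons with trigonometric eigenfunctions. The size of the uncertainty was studied in Ref. [2] numerically. The data were read as a recovery of $T$ in the classical limit, and the derivation of a tunneling rate was left open. Bogomolny and Schmit [5] predicted that eigenstates localize in momentum, and Friedland and Ueberschär [6] constructed localized quasimodes of spectral width $E^{3/8+\epsilon}$. The equidistribution and mixing theorems for true eigenstates concern position observables [7, 8]. Barrier billiards have been analyzed numerically and through random matrix models [9, 10]. We know of no earlier quantitative lower bound on the uncertainty of $\hat T$.

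Here we prove three such bounds: for each eigenstate (Theorem 1), for the mean in every pseudointegrable polygon (Theorem 2), and for almost every barrier billiard (Theorem 3). We then obtain the tunneling amplitudes and their rate (Theorem 4). The proofs are in the appendices.

Several ideas are borrowed. The amplitude formula is a higher-order version of the commutator between a translation and the Laplacian at a cone point, computed by Ford, Hassell and Hillairet [11], who also move the cone point. Beams that avoid cone points appear in Ref. [6], and we count the obstructions with Masur's theorem [12]. Averaging over the shape of a billiard follows Hassell [13]. Our averaging lemma adapts Forni's method for the cohomological equation [14] to second-order operators acting on pairs of eigenstates.

## II. Conserved quantity

Let $H=-\Delta$ with Dirichlet conditions, and let $\psi_n$ be any orthonormal eigenbasis, with energies $E_n=k_n^2$. The letters $c,C$ denote positive constants independent of the energy.

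The $2N$ reflected copies of $\Omega$ glue into the invariant surface $\mathcal R$, a closed flat surface of genus $g$ with global directions $x,y$. A singular vertex produces $N/n_p$ cone points of angle $2\pi m_p$. Let $\Sigma$ be the set of all cone points. By the Gauss–Bonnet theorem,

$$M:=\sum_{p\ \text{singular}}\frac{Nm_p}{n_p}=2g-2+|\Sigma| ,\tag{1}$$

which is minus the Euler characteristic of $\mathcal R\setminus\Sigma$. Each eigenstate extends to a smooth function on $\mathcal R\setminus\Sigma$ that is odd under all reflections.

As in Ref. [2], we quantize $T$ as a polynomial in $\hat P_x/k$. On solutions of $(\Delta+k^2)\psi=0$ this means

$$\hat T=\tfrac12\left(Z^N+Z^{-N}\right),\qquad Z^{\pm1}=-\frac ik(\partial_x\pm i\partial_y).$$

This operator commutes with the reflections, so $\hat T\psi_n$ vanishes on the sides. In general $\hat T\psi_n$ is not square integrable at a singular vertex. We therefore remove a sector of small fixed radius $\rho$ at each singular vertex, call the remainder $\Omega_\rho$, and define the uncertainty

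$$\sigma(\psi)=\min_{-1\le t\le1}\int_{\Omega_\rho}|\hat T\psi-t\psi|^2 .\tag{2}$$

It is bounded above by a constant. Removing the sectors only lowers it, so the bounds below do not come from the divergence at the corners.

**Theorem 1.** *Let $N\notin\{1,2,3,4,6\}$ and $d=\varphi(N)/2$, where $\varphi$ is Euler's function. Every eigenstate satisfies*

$$\sigma(\psi_n)\ge c\,E_n^{-2d/(d-1)} .$$

*In particular, $\sigma(\psi_n)\ge cE_n^{-4}$.*

Every pseudointegrable right triangle meets this hypothesis, so Theorem 1 contains the theorem of Ref. [2]. Some hypothesis is needed, since an L-shaped polygon made of equal squares has eigenstates with $\sigma=0$.

## III. Uncertainty

On average the uncertainty is much larger, and no condition on $N$ is needed.

**Theorem 2.** *For every pseudointegrable polygon there is a constant $C_0$ such that, for all large $E$,*

$$\sum_{E\le E_n\le E+C_0E^{1/3}}\sigma(\psi_n)\ge c .$$

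*Hence the mean of $\sigma(\psi_n)$ over $E_n\le E$ is at least $cE^{-1/3}$.*

For barrier billiards the power can be replaced by a logarithm. Fix $y_0\in(0,1)$. Let $\Omega_{s,h}$ be the rectangle $(0,1)\times(0,s^{-1/2})$ with the barrier $[0,h]\times\{y_0s^{-1/2}\}$ removed.

**Theorem 3.** *For almost every $(s,h)\in(0,\infty)\times(0,1)$ there is $c>0$ with the following property. For all large $E$ and every eigenbasis of $\Omega_{s,h}$, at least $cE$ of the eigenstates with $E_n\le E$ satisfy*

$$\sigma(\psi_n)\ge(\log E)^{-200}.$$

By Weyl's law this is a positive proportion. Since $\sigma\le C$, the bound is sharp up to the power of the logarithm, which we have not optimized. The proportion cannot tend to one in general: for $y_0=1/2$ the odd states can be chosen with $\sigma=0$.

These two theorems are insensitive to the quantization. Let $\hat T'$ be self-adjoint with $\|\hat T'\|\le1$, and suppose that $\hat T'\psi_n-\hat T\psi_n$ has norm $O(1/k_n)$ on $\Omega_\rho$. Its variance $\sigma'$ then obeys $\sqrt{\sigma'}\ge\sqrt\sigma-O(1/k_n)$, so both theorems carry over up to constants.

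## IV. Dynamical tunneling

At a singular vertex $p$, take polar coordinates with $0<\phi<\alpha_p$, measured counterclockwise from a side of direction $\vartheta_p$. Put $\epsilon_p=e^{iN\vartheta_p}=\pm1$. The *corner amplitudes* $a_n^{p,\nu}$ are defined by

$$\psi_n=\alpha_p^{-1/2}\sum_{\nu\in(\pi/\alpha_p)\mathbb N}a_n^{p,\nu}J_\nu(k_nr)\sin\nu\phi .\tag{3}$$

The tunneling amplitudes are $T_{mn}=\lim_{\rho\to0}\int_{\Omega_\rho}\overline{\psi_m}\,\hat T\psi_n$. We write $A\ll B$ for $A/B\to0$ as $E\to\infty$.

**Theorem 4.** *In every pseudointegrable polygon the following hold.*

*(a) The limit $T_{mn}$ exists. With $\mu$ running over multiples of $\pi/\alpha_p$,*

$$(E_n-E_m)T_{mn}=\frac{(-i)^N}{2\pi}\sum_p\epsilon_p\sum_{0<\mu<N}\sin(\pi\mu)\Big(\frac{k_m}{k_n}\Big)^{\mu}\,\overline{a_m^{p,\mu}}\;a_n^{p,N-\mu}.\tag{4}$$

*(b) Let $I,J$ be intervals within $o(E)$ of $E$, with $|I|,|J|\gg E^{1/3}$. Then*

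$$\sum_{E_n\in I}\sum_{E_m\in J}(E_n-E_m)^2|T_{mn}|^2=\Big(\frac{M}{8\pi^2}+o(1)\Big)|I||J| .\tag{5}$$

*(c) Let $I=[E,E+E^{3/4}]$ contain $\mathcal N$ levels, and let $t_H=|\Omega|/2$ be the Heisenberg time. For $E^{-3/4}\ll\tau\ll E^{-1/3}$,*

$$\frac1{\mathcal N}\sum_{E_n,E_m\in I}|T_{mn}|^2\,\big|e^{i(E_m-E_n)\tau}-1\big|^2=\Big(\frac M2+o(1)\Big)\frac{\tau}{t_H}.\tag{6}$$

The left side of Eq. (6) is the mean square change of $T$ in time $\tau$ within the energy shell. It grows at the rate $M/2$ per Heisenberg time, whatever the energy and the side lengths.

## V. Discussion

*i) Conserved quantity.* We have not proved that the mean uncertainty stays bounded away from zero. Theorem 3 leaves a logarithmic gap, and it does not apply to a fixed triangle. Equation (5) does suggest that $T$ is never recovered. If it held down to the level spacing, equally spaced levels would give a mean uncertainty of about $M/24$ at every energy. This extrapolation is heuristic.

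*ii) Level statistics.* The fits of the uncertainty distribution in Ref. [2] follow $M$ more closely than they follow the genus. The last row below is quoted from that work, and we offer the comparison only as an observation.

| Right triangle | $\pi/8$ | $\pi/5$ | $\pi/7$ | $2\pi/7$ | $\pi/9$ | $2\pi/9$ |
|---|---|---|---|---|---|---|
| Genus | 2 | 2 | 3 | 3 | 4 | 4 |
| $M$ | 3 | 3 | 5 | 7 | 7 | 9 |
| Brody parameter | 1.0 | 1.0 | 1.4 | 1.5 | 1.5 | 1.9 |

*iii) Tunneling rate.* Equation (4) shows that the tunneling is caused entirely by diffraction at the singular vertices. Unlike tunneling through a potential barrier, it carries no exponentially small factor. Equations (5) and (6) give the mean rate asked for in Ref. [2], on energy scales above $E^{1/3}$. The distribution of individual amplitudes remains open.

## Appendix A: Expansion at a singular vertex

The Bessel recurrences give $Z^{\pm1}[J_\nu e^{i\nu\phi}]=\pm ie^{\pm i\vartheta_p}J_{\nu\pm1}e^{i(\nu\pm1)\phi}$. Since $i^N\hat T$ is a real operator,

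$$\hat T[J_\nu\sin\nu\phi]=\frac{\epsilon_p}{2}\Big[i^NJ_{\nu+N}\sin(\nu+N)\phi+(-i)^NJ_{\nu-N}\sin(\nu-N)\phi\Big].$$

Note that $N$ is a multiple of $\pi/\alpha_p$. Thus $F=(\hat T-t)\psi_n$ is a series of the form (3) plus the singular part

$$F_{\rm sing}=-\frac{(-i)^N\epsilon_p}{2\sqrt{\alpha_p}}\sum_{0<\mu<N,\ \mu\notin\mathbb Z}a_n^{p,N-\mu}J_{-\mu}(k_nr)\sin\mu\phi .\tag{A1}$$

**Proof of Theorem 4(a).** After the angular integration, $J_{-\mu}$ meets only $J_\mu$. Their product is bounded, so the limit exists. Green's formula gives

$$(E_n-E_m)\int_{\Omega_\rho}\overline{\psi_m}\hat T\psi_n=\sum_p\int_0^{\alpha_p}\big(\overline{\psi_m}\,\partial_r\hat T\psi_n-\hat T\psi_n\,\partial_r\overline{\psi_m}\big)\Big|_{r=\rho}\,\rho\,d\phi .$$

The regular terms vanish as $\rho\to0$. For the others,

$$r\big[J_\mu(k_mr)\partial_rJ_{-\mu}(k_nr)-J_{-\mu}(k_nr)\partial_rJ_\mu(k_mr)\big]\to-\frac2\pi\sin(\pi\mu)\Big(\frac{k_m}{k_n}\Big)^\mu .\tag{A2}$$

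The angular integral equals $\alpha_p/2$, and Eq. (4) follows. ∎

Let $\chi_0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $\tilde F$ by replacing $F_{\rm sing}$ with $\chi_0(k_nr)F_{\rm sing}$ at every singular vertex. Then $\tilde F$ lies in the domain of $H$.

**Lemma 1.** *For each small fixed $\rho$, we have $\|\psi_n\|_{\Omega_\rho}\ge c$ for all $n$, and $\|\tilde F\|_\Omega\le C\|F\|_{\Omega_\rho}$ for all large $n$.*

*Proof.* Write $k=k_n$. Different angular modes are orthogonal, so we can treat them separately. For a regular mode, Lommel's integral gives

$$\int_0^RJ_\mu(kr)^2r\,dr\le\tfrac12R^2\big[J_\mu'(kR)^2+J_\mu(kR)^2\big].$$

Average over $2\rho<R<3\rho$ and sum over the regular modes. Their sum $f$ satisfies

$$\int_{r<\rho}|f|^2\le C\int_{2\rho<r<3\rho}\big(k^{-2}|\nabla f|^2+|f|^2\big)\le C\int_{\rho<r<4\rho}|f|^2 ,$$

where the last step is Caccioppoli's inequality. This proves the claim for $\psi_n$.

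For $\tilde F$ there remain finitely many modes $AJ_\mu+B\chi_0J_{-\mu}$ with $\mu\notin\mathbb Z$. By the large-argument asymptotics, the squared norm of such a mode is at most $C(|A|^2+|B|^2)/k$ on $r<\rho$. It is at least $c(|A|^2+|B|^2)/k$ on $\rho<r<2\rho$, because $J_\mu$ and $J_{-\mu}$ have different asymptotic phases. ∎

## Appendix B: Proof of Theorem 1

All functions here solve the Helmholtz equation on $\mathcal R\setminus\Sigma$. Let $\|f\|_\rho$ be the $L^2$ norm outside the discs of radius $\rho$ about $\Sigma$. Interior estimates give $\|Z^jf\|_{\rho'}\le C\|f\|_\rho$ for $\rho<\rho'$. We claim that, uniformly in $|\zeta|=1$,

$$\|f\|_{\rho'}\le Ck^{d/(d-1)}\|(Z-\zeta)f\|_\rho .\tag{B1}$$

Put $\mathbf k=k(\operatorname{Re}\zeta,\operatorname{Im}\zeta)$ and $D=k\|(Z-\zeta)f\|_\rho$. Since $Z^{-1}-\bar\zeta=-\bar\zeta Z^{-1}(Z-\zeta)$, the norm of $(\nabla-i\mathbf k)f$ at an intermediate radius is at most $CD$.

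Cover the region outside radius $\rho'$ by finitely many small flat discs. By the Poincaré inequality, $f$ is within $CD$ of a multiple of $e^{i\mathbf k\cdot\mathbf x}$ on each disc. Comparing on overlaps shows that all the multipliers have the same modulus up to $CD$. Following them around a fixed loop with period $\boldsymbol\omega=\oint d\mathbf x$ gives

$$\|f\|_{\rho'}\,|e^{i\mathbf k\cdot\boldsymbol\omega}-1|\le CD .\tag{B2}$$

The periods form a group, which is nonzero because $\mathcal R$ is closed. It is invariant under rotation by $2\pi/N$, hence under multiplication by $\lambda=2\cos(2\pi/N)$. This is an algebraic integer of degree $d\ge2$.

Fix two independent periods. For one of them, $\xi=\mathbf k\cdot\boldsymbol\omega/2\pi$ satisfies $ck\le|\xi|\le Ck$. Let $q_j$ be the integer nearest to $\xi\lambda^j$, and let $\delta=\max_{0\le j<d}|\xi\lambda^j-q_j|$. Let $\Pi$ be the minimal polynomial of $\lambda$, and write $\Pi(X)/(X-\lambda)=\sum_jb_j(\lambda)X^j$ with integer polynomials $b_j$.

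The algebraic integer $\sum_jq_jb_j(\lambda)$ equals $\xi\Pi'(\lambda)+O(\delta)$. Its other conjugates equal $\xi\Pi(\lambda)/(\lambda-\lambda')+O(\delta)=O(\delta)$. If it vanishes, then $\delta\ge ck$. Otherwise its norm has modulus at least one, so $Ck\delta^{d-1}\ge1$. In both cases $\delta\ge ck^{-1/(d-1)}$. Applying Eq. (B2) to the periods $\lambda^j\boldsymbol\omega$ proves Eq. (B1).

For $|w|=1$ we have the polynomial identity

$$1=\sum_{\zeta^N=w}\frac{\zeta}{Nw}\,\frac{Z^N-w}{Z-\zeta}.$$

Hence Eq. (B1) also holds with $Z^N-w$ in place of $Z-\zeta$. If $\operatorname{Re}w=t$, then $(Z^N-w)(Z^N-\bar w)=2Z^N(\hat T-t)$. Two applications give

$$\|\psi_n\|_{2\rho}\le Ck_n^{2d/(d-1)}\|(\hat T-t)\psi_n\|_\rho .$$

The left side is at least $c$ by Lemma 1. ∎

## Appendix C: Corner amplitudes in short energy windows

Fix finitely many distinct pairs $(p_j,\nu_j)$ as in Eq. (3), and smooth real functions $b_j$ supported in $[1,2]$. Consider the source

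$$f=\sum_j\xi_j\,k^2b_j(kr)\sin\nu_j\phi ,$$

with the $j$th term placed at $p_j$, and put $\tilde b_j(q)=\int b_j(x)J_{\nu_j}(qx)\,x\,dx$. Let $H_0$ be the direct sum of the Dirichlet Laplacians on the infinite wedges at the singular vertices. By the Hankel transform, the spectral density of $f$ for $H_0$ at energy $\lambda$ is

$$\sum_j|\xi_j|^2\,\frac{\alpha_{p_j}}4\,\tilde b_j(\sqrt\lambda/k)^2 .\tag{C1}$$

**Lemma 2.** *If $k$ is large, $|z-k^2|\le k^2/2$ and $\eta=\operatorname{Im}z\ge k^{2/3}$, then*

$$\big|\langle f,(H-z)^{-1}f\rangle-\langle f,(H_0-z)^{-1}f\rangle\big|\le C|\xi|^2\big(k^{2/3}/\eta\big)^{3/4}.$$

*Proof.* We transplant the outgoing wave of the wedge to $\mathcal R$, cutting it off wherever it would meet a cone point.

*1. The wave.* Take a single term of $f$, with $\xi_j=1$. Extend $v_0=(H_0-z)^{-1}f$ by odd reflection to the infinite cone of angle $2\pi m_p$. For $r\ge2/k$,

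$$v_0=\tfrac{i\pi}2\,\tilde b(\sqrt z/k)\,H^{(1)}_\nu(\sqrt z\,r)\sin\nu\phi .$$

Put $k'=\operatorname{Re}\sqrt z$ and $L=k/\eta$. Beyond any fixed radius, $v_0=e^{ik'r}A$, where all derivatives $(r\partial_r)^a\partial_\phi^{\,b}A$ are $O\big((kr)^{-1/2}e^{-cr/L}\big)$.

*2. The cells.* Let $R_0$ be a small constant. For $R=R_0,2R_0,4R_0,\dots$ put $\delta=(kR)^{-1/2}$ and $w=R\delta$. Cover the cone outside radius $R_0$ by cells

$$\Gamma=\{R/2\le r\le2R,\ |\phi-\phi_\Gamma|\le\delta\},$$

whose central directions are equally spaced at a distance between $\delta/2$ and $\delta$. Take a subordinate partition of unity $\chi_\Gamma$ with bounded derivatives $(R\partial_r)^a(\delta\partial_\phi)^b\chi_\Gamma$.

A saddle connection is a straight segment joining cone points. Call $\Gamma$ *bad* if some saddle connection has components $|x_\parallel|\le8R$ and $|x_\perp|\le8w$ relative to the direction $\phi_\Gamma$. Call it *good* otherwise.

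Masur's theorem [12] states that at most $CR^2$ saddle connections have length at most $R$. One of length $\Lambda\le12R$ spoils at most $CR/\Lambda$ cells. So there are at most $CR^2$ bad cells of scale $R$. We choose $R_0$ so small that the first two scales have none.

If $\Gamma$ is good, deform $\mathcal R$ by $(x_\parallel,x_\perp)\mapsto(x_\parallel/R,x_\perp/w)$. All saddle connections become longer than $8$, so the discs of radius $4$ about the cone points are disjoint and embedded. The cell lies between radii $1/4$ and $3$ in one of them. Hence the exponential map from the cone point embeds $\Gamma$ in $\mathcal R$, at distance at least $w/4\gg1/k$ from $\Sigma$. Comparing areas shows that all cells are bad once $Rw$ is large.

*3. The error.* Let $\chi=1-\sum_{\rm bad}\chi_\Gamma$. Then $(-\Delta-z)(\chi v_0)=f+e_0$ with $e_0=-[\Delta,\chi]v_0$. At scale $R$ we have $|\partial_r\chi|\le C/R$ and $|\Delta\chi|\le Ck/R$. So $e_0$ has size $O\big((k/R)(kR)^{-1/2}e^{-cR/L}\big)$.

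Let $e_\Gamma$ be the push-forward of $\chi_\Gamma e_0$ to $\mathcal R$, summed over preimages. It vanishes unless $\Gamma$ meets a bad cell, so at most $CR^2$ terms of scale $R$ survive. The support of $\chi_\Gamma e_0$ is covered by boundedly many good cells, so the push-forward increases norms by a bounded factor.

Let $\mathbf k_\Gamma$ have length $k'$ and the direction of $\Gamma$. Since $kR\delta^2=1$, the phase $k'(r-x_\parallel)$ has bounded rescaled derivatives on $\Gamma$. The cell has area $O(Rw)$, so for $|a|\le2$,

$$\|(-i\nabla-\mathbf k_\Gamma)^ae_\Gamma\|\le Cw^{-|a|}S_R,\qquad S_R^2=kwR^{-2}e^{-2cR/L}.$$

The $e_\Gamma$ are smooth and supported away from $\Sigma$. Integrating by parts twice along $\mathbf k_\Gamma-\mathbf k_{\Gamma'}$ gives, for two cells of the same scale,

$$|\langle e_\Gamma,e_{\Gamma'}\rangle|\le CS_R^2\big(1+w|\mathbf k_\Gamma-\mathbf k_{\Gamma'}|\big)^{-2}.$$

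The vectors $\mathbf k_\Gamma$ run $m_p$ times around a circle with spacing of order $1/w$. The sum over $\Gamma'$ is therefore at most $CS_R^2$, and scale $R$ contributes a norm of at most $CRS_R=C(kR)^{1/4}e^{-cR/L}$. Summing over the dyadic scales bounds the total error by $C(kL)^{1/4}$.

*4. Conclusion.* Push $\chi v_0$ forward to $\mathcal R$, sum it over the dihedral group with the sign of the determinant, and divide by $2n_p$. Do this for each term of $f$. We obtain a function $v$ in the domain of $H$ with

$$(H-z)v=f+e,\qquad\|e\|\le C|\xi|(kL)^{1/4}.$$

On the support of $f$ it equals $(H_0-z)^{-1}f$, because the good cells stay away from $\Sigma$.

Call the two matrix elements in the lemma $G$ and $G_0$. Then $G-G_0=-\langle(H-\bar z)^{-1}f,e\rangle$ and $\|(H-\bar z)^{-1}f\|^2=\operatorname{Im}G/\eta$. Therefore

$$|G-G_0|\le C|\xi|\,(k^{2/3}/\eta)^{3/4}\,(\operatorname{Im}G)^{1/2}.$$

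By Eq. (C1), $\operatorname{Im}G_0\le C|\xi|^2$. The last inequality then forces $\operatorname{Im}G\le C|\xi|^2$, and the lemma follows. ∎

**The window law.** Let $I=[E,E+|I|]$ with $E^{1/3}\ll|I|\ll E$. We claim that, for fixed indices,

$$\sum_{E_n\in I}a_n^{p,\nu}\,\overline{a_n^{p',\nu'}}=\big(\delta_{pp'}\delta_{\nu\nu'}+o(1)\big)|I| .\tag{C2}$$

Take $k^2=E$ and normalize $\tilde b_j(1)=2\alpha_{p_j}^{-1/2}$. Consider the positive measures

$$|I|^{-1}\sum_n|\langle\psi_n,f\rangle|^2\,\delta_{(E_n-E)/|I|}.$$

By Lemma 2 and Eq. (C1), their Poisson integrals tend to $|\xi|^2$ at every point of the upper half-plane. So the measures converge vaguely to $|\xi|^2$ times Lebesgue measure. For $E_n\in I$, Eq. (3) gives $\langle\psi_n,f\rangle=\sum_j\xi_j\overline{a_n^{p_j,\nu_j}}\,(1+o(1))$. A source with one term yields the diagonal case of Eq. (C2). The Cauchy–Schwarz inequality and polarization yield the rest.

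**Proof of Theorem 2.** Let $k=k_n$, and let $t$ be the minimizer in Eq. (2). The function $f=(H-k^2)\tilde F$ is a source of the above form. By Eq. (A1), its coefficients are fixed nonzero multiples of the $a_n^{p,N-\mu}$ with $0<\mu<N$ and $\mu\notin\mathbb Z$. By Eq. (A2), its profiles have $\tilde b(1)=(2/\pi)\sin\pi\mu\ne0$.

Take $z=k^2+i\eta$, where $\eta=C_1k^{2/3}$ and $C_1$ is a large constant. Lemma 1, the spectral theorem and Lemma 2 give

$$C\sigma(\psi_n)\ge\|\tilde F\|^2\ge\|(H-z)^{-1}f\|^2=\frac{\operatorname{Im}G}{\eta}\ge cE_n^{-1/3}\,|a_n^{p,\nu}|^2 .$$

Here we may take $\nu=n_p/m_p$, which is less than $N$ and is not an integer.

By Eq. (C2), there is a $C_0$ such that $\sum_{E_n\in I}|a_n^{p,\nu}|^2\ge|I|/2$ whenever $|I|=C_0E^{1/3}$ and $E$ is large. Otherwise a sequence of counterexamples with $C_0\to\infty$ would contradict Eq. (C2). This proves the first claim. Summing over disjoint windows and using Weyl's law proves the second. ∎

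**Proof of Theorem 4(b) and (c).** Square Eq. (4), note that $k_m/k_n\to1$, and apply Eq. (C2) to both sums. The result is $(4\pi^2)^{-1}|I||J|\sum_p\sum_\mu\sin^2\pi\mu$, up to $o(|I||J|)$. Here $\mu=jn_p/m_p$, and since $m_p\ge2$ is coprime to $n_p$,

$$\sum_{0<j<Nm_p/n_p}\sin^2\frac{\pi jn_p}{m_p}=\frac{Nm_p}{2n_p}.$$

With Eq. (1), this gives Eq. (5).

For (c), cut $I\times I$ into squares whose side is much larger than $E^{1/3}$ and much smaller than $1/\tau$. By Eq. (5), the double sum is asymptotically a Riemann sum for

$$\frac{M|I|}{8\pi^2}\int_{-\infty}^\infty\frac{4\sin^2(\omega\tau/2)}{\omega^2}\,d\omega=\frac{M|I|\tau}{4\pi}.$$

Weyl's law with the classical remainder $O(\sqrt E\log E)$ gives $\mathcal N\sim|\Omega||I|/4\pi$. ∎

## Appendix D: Proof of Theorem 3

We first average over $s$. This shows that states of small uncertainty mostly have a sizable amplitude at the tip, and that neighboring levels among them have different values of $T$. We then show that this cannot happen for two nearby barrier lengths.

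Rescale to the unit square, so that $H=-\partial_x^2-s\partial_y^2$ and $\mathcal R$ depends only on $h$. Restrict $(s,h)$ to a compact rectangle, on which all constants are uniform. By Lemma 1, changing $\rho$ changes $\sigma$ by a bounded factor, which does not affect the argument. Put

$$k=\sqrt E,\qquad\ell=\log E,\qquad\varepsilon=\ell^{-8},\qquad W=\ell^{16}.$$

Let $u_n$ be the tip amplitude with $\nu=1/2$, let $t_n$ be a minimizer in Eq. (2), and let $F_n=(\hat T-t_n)\psi_n$. Since $N=2$,

$$-\partial_x^2\psi_n=\tfrac{E_n}2\big[(1+t_n)\psi_n+F_n\big],\qquad-s\partial_y^2\psi_n=\tfrac{E_n}2\big[(1-t_n)\psi_n-F_n\big].\tag{D1}$$

### 1. An averaging lemma

**Lemma 3.** *Let $\mathcal A,\mathcal B,Q$ be linear maps from a complex vector space into Hilbert spaces, with $|\operatorname{Im}\langle\mathcal A\Phi,\mathcal B\Phi\rangle|\le\|Q\Phi\|^2$. Let $\mathcal C=(\mathcal C_j)$ be a finite list of linear functionals with $|\mathcal C_j\Phi|\le\gamma_j(\|\mathcal A\Phi\|+\|\mathcal B\Phi\|)$.*

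*Then there is a harmonic function $f\ge0$ on the upper half-plane, with $f(i)\le C\sum\gamma_j^2$, such that for each $z=s+i\delta$,*

$$\mathcal C\Phi=\Theta_z\big(\delta^{-1/2}(\mathcal A+z\mathcal B)\Phi,\ Q\Phi\big)$$

*for an operator $\Theta_z$ whose Hilbert–Schmidt norm satisfies $\|\Theta_z\|_{\rm HS}^2\le f(z)$.*

*Proof.* Put $\mathcal A_\pm=\mathcal A\pm i\mathcal B$. The hypothesis gives $\|\mathcal A_-\Phi\|^2\le\|\mathcal A_+\Phi\|^2+4\|Q\Phi\|^2$. Hence $\mathcal A_-=V\mathcal A_++2V'Q$ with $VV^*+V'V'^*\le1$. By the Riesz theorem, $\mathcal C=\Xi\mathcal A_++\Xi'Q$ with $\|\Xi\|_{\rm HS}^2+\|\Xi'\|_{\rm HS}^2\le C\sum\gamma_j^2$.

Let $\zeta=(z-i)/(z+i)$ and $G=(1-\zeta V)^{-1}$. Then

$$\mathcal C=\Xi G(\mathcal A_+-\zeta\mathcal A_-)+(\Xi'+2\zeta\,\Xi GV')Q .$$

Up to a phase, $\mathcal A_+-\zeta\mathcal A_-=(1-|\zeta|^2)^{1/2}\delta^{-1/2}(\mathcal A+z\mathcal B)$, and this defines $\Theta_z$. Moreover,

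$$(1-|\zeta|^2)GG^*+|\zeta|^2GV'V'^*G^*\le G(1-|\zeta|^2VV^*)G^*=G+G^*-1 .$$

So we may take $f=8\operatorname{Tr}\big[\Xi(G+G^*-1)\Xi^*\big]+2\|\Xi'\|_{\rm HS}^2$. ∎

### 2. The operators

We apply Lemma 3 to smooth functions $\Phi(\mathbf x,\mathbf x')$ on $(\mathcal R\setminus\Sigma)^2$, with

$$\mathcal A=-\partial_x^2+\partial_{x'}^2,\qquad\mathcal B=-\partial_y^2+\partial_{y'}^2 .$$

Their norms are taken with the weight $\chi(\mathbf x)\chi(\mathbf x')$, where $\chi=\chi_0(kr/\varepsilon)$ with $0\le\chi_0\le1$, and $r$ is the distance to $\Sigma$. Let $S$ be the support of the gradient of this weight. For any two coordinates $i,j$,

$$\overline{\Phi_{ii}}\Phi_{jj}=|\Phi_{ij}|^2+\partial_i(\overline{\Phi_i}\Phi_{jj})-\partial_j(\overline{\Phi_i}\Phi_{ij}).$$

Integration by parts and the Cauchy–Schwarz inequality therefore give

$$|\operatorname{Im}\langle\mathcal A\Phi,\mathcal B\Phi\rangle|\le C\int_S\big(E\varepsilon^{-3/2}|\nabla\Phi|^2+\varepsilon^{-1/2}|\nabla^2\Phi|^2\big)=:\|Q\Phi\|^2 .\tag{D2}$$

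To define $\mathcal C$ we use the branching of $\mathcal R$ at the tip. Near a lift of the tip, $\mathcal R$ has two sheets; let $\iota$ exchange them. Fix a small $r_0$. Let $b$ be a nonzero bump function supported in the disc of radius $r_0/4$ centered at height $r_0$ above the tip. Let $b_j$ be finitely many bump functions supported in small discs farther than $3r_0$ from $\Sigma$. Choose them so that $\sum b_j^2$ is invariant under the reflections and is at least $1$ beyond distance $4r_0$. Put

$$\Psi=(\partial_x-\partial_{x'})(\partial_y-\partial_{y'})\Phi,\qquad\Psi^-(\mathbf x,\mathbf x')=\Psi(\mathbf x,\mathbf x')-\Psi(\iota\mathbf x,\mathbf x').$$

Let $\mathcal C\Phi$ be the list of Fourier coefficients of the functions $E^{-1}b(\mathbf x)b_j(\mathbf x')\Psi^-$, on fixed boxes containing their supports, at frequencies $|\mathbf q|,|\mathbf q'|\le Kk$. Here $K$ is a large constant. Moving the two derivatives onto the test functions shows that $\mathcal C$ has norm at most $C$ on $L^2(\mathcal R\times\mathcal R)$.

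The key identities are

$$(\partial_x+\partial_{x'})\Psi=-(\partial_y-\partial_{y'})\mathcal A\Phi,\qquad(\partial_y+\partial_{y'})\Psi=-(\partial_x-\partial_{x'})\mathcal B\Phi .$$

Test $(\nabla+\nabla')\Psi$ against a fixed bump times a plane wave of frequency $O(k)$, away from $\Sigma$. By these identities, the result is at most $Ck(\|\mathcal A\Phi\|+\|\mathcal B\Phi\|)$.

Now translate $\mathbf x$ and $\mathbf x'$ together around a circle of radius $r_0$, so that $\mathbf x$ encircles the tip. Then $\mathbf x$ ends at $\iota\mathbf x$, while $\mathbf x'$ returns to itself. So $\Psi^-$ is a line integral of $(\nabla+\nabla')\Psi$ and obeys the same bound. One more integration by parts along $\nabla+\nabla'$ gains a factor $(1+|\mathbf q+\mathbf q'|)^{-1}$. We may therefore take

$$\gamma_{j\mathbf q\mathbf q'}=\frac{C}{k(1+|\mathbf q+\mathbf q'|)},\qquad\sum\gamma_{j\mathbf q\mathbf q'}^2\le C\ell .$$

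Set $\delta=W^2/E$. The Poisson representation of $f$ gives $\int f(s+i\delta)\,ds\le C\ell$ over our range of $s$. Thus, for each $h$,

$$f(s+i\delta)\le\ell^3\quad\text{outside a set of $s$ of measure }C\ell^{-2}.\tag{D3}$$

### 3. The states

Let $\psi_n^-=\psi_n-\psi_n\circ\iota$. This is twice the part of $\psi_n$ that is even about the barrier line. Call a level $E_n\le E$ *visible* if $\|b\,\partial_x\partial_y\psi_n^-\|\ge cE$.

At least $cE$ levels are visible. To see this, take lattice frequencies with $q_1,q_2\in[\beta k,2\beta k]$, where $\beta$ is a small constant. Consider $\partial_x\partial_y(be^{i\mathbf q\cdot\mathbf x})$ plus its mirror image in the barrier line. This function has squared norm at least $cE^2$ and mean energy at most $E/2$. So at least half of its squared norm lies on levels below $E$. Summing over $\mathbf q$ and using Parseval's identity gives

$$\sum_{E_n\le E}\|b\,\partial_x\partial_y\psi_n^-\|^2\ge cE^3 .$$

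Each term is at most $CE_n^2$, and there are at most $CE$ terms. The claim follows, and visible levels have $E_n\ge cE$.

Let $\Phi_{nm}=\psi_n(\mathbf x)\psi_m(\mathbf x')$, with $n$ visible and $E_m\le E$. The functions $\psi_m$, $\partial_x\psi_m$, $\partial_y\psi_m$ and $\partial_x\partial_y\psi_m$ have different parities, so they are orthogonal for the weight $\sum b_j^2$. With Lemma 1, this gives $\sum_j\|bb_j\Psi^-\|^2\ge cE^2$. The gradient of $bb_j\Psi^-$ has norm $O(k^3)$, so the frequencies above $Kk$ carry a norm of at most $CE/K$. For large $K$ we conclude that

$$\|\mathcal C\Phi_{nm}\|\ge c .\tag{D4}$$

Domination by the free heat kernel gives $\sum_{E_n\le E}|\psi_n(\mathbf x)|^2\le CE$. So at least half of the visible levels satisfy

$$k_n^2\int_{r<4/k_n}|\psi_n|^2\le C .\tag{D5}$$

Let their number be at least $2c_0E$. Call $(s,h)$ *exceptional* at $E$ if, for some eigenbasis, fewer than $c_0E$ levels below $E$ have $\sigma>\ell^{-200}$. In that case at least $c_0E$ levels are visible, satisfy Eq. (D5), and have $\sigma\le\ell^{-200}$. Call these levels *sharp*.

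For a sharp level, Eqs. (3) and (D5) give $|u_n|\le C$ and, for $r\le3/k$,

$$|\psi_n|\le C,\qquad|\nabla\psi_n|\le Ck\big(1+|u_n|(kr)^{-1/2}\big),\qquad|\nabla^2\psi_n|\le Ck^2\big((kr)^{-1/2}+|u_n|(kr)^{-3/2}\big).$$

Together with interior estimates and Lemma 1, this shows that on the support of $\chi$,

$$\|\nabla^j\psi_n\|\le Ck^j\quad(j\le2),\qquad\|F_n\|^2\le C\sigma(\psi_n)+\frac{C}{\varepsilon E}\le C\ell^{-200}.$$

For sharp $n$ and $m$, Eq. (D2) therefore gives

$$\|Q\Phi_{nm}\|^2\le CE\big[\varepsilon^{1/2}+\varepsilon^{-3/2}(|u_n|^2+|u_m|^2)\big].$$

Also $(\mathcal A+s\mathcal B)\Phi_{nm}=(E_n-E_m)\Phi_{nm}$, and Eq. (D1) evaluates $\mathcal B\Phi_{nm}$. Altogether,

$$\delta^{-1}\|(\mathcal A+z\mathcal B)\Phi_{nm}\|^2+\|Q\Phi_{nm}\|^2\le CE\Lambda_{nm},$$

$$\Lambda_{nm}=\frac{(E_n-E_m)^2}{W^2}+W^2(t_n-t_m)^2+\ell^{-4}+\ell^{12}\big(|u_n|^2+|u_m|^2\big).$$

Lemma 3 now gives $\|\mathcal C\Phi_{nm}\|^4\le CE\Lambda_{nm}\|\Theta_z^*\mathcal C\Phi_{nm}\|^2$. The $\Phi_{nm}$ are orthogonal with equal norms, and $\mathcal C$ is bounded. So for exceptional $s$ outside the set in Eq. (D3), Eq. (D4) yields

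$$\sum_{n,m\ \text{sharp}}\frac1{\Lambda_{nm}}\le CE\,f(z)\le CE\ell^3 .\tag{D6}$$

### 4. Counting

By the diagonal terms of Eq. (D6), at most $CE/\ell$ sharp levels have $|u_n|^2<\ell^{-16}$. Discard them.

Cut $[0,E]$ into windows of length $W$. Call a window *rich* for $(s,h)$ if it contains two sharp eigenstates, both with $|u|^2\ge\ell^{-16}$, whose values of $t$ differ by more than $1/W$. Let $N_j$ count the remaining sharp levels in window $j$.

For pairs in a window that is not rich, $\Lambda_{nm}\le C\ell^{12}$. Over those windows, Eq. (D6) gives $\sum N_j^2\le CE\ell^{15}$. By the Cauchy–Schwarz inequality, they contain at most $CE\ell^{-1/2}$ of the levels.

The rich windows thus contain at least $cE$ of the levels. For pairs in any one window, $\Lambda_{nm}\le CW^2$, so $\sum N_j^2\le CE\ell^3W^2$. By the Cauchy–Schwarz inequality again, at least $cE/(\ell^3W^2)$ windows are rich. This is a fraction $c\ell^{-19}$ of all windows.

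### 5. Moving the tip

Fix $s$ and a window. We claim that it cannot be rich for both $h$ and $h'$ if

$$\ell^{-38}\le\xi:=k(h'-h)\le\ell^{-17}.$$

Suppose it is. We can then choose a state $\psi$ for $h$ and a state $\psi'$ for $h'$, as in the definition of richness, with $|t-t'|\ge1/(2W)$. Call their energies $\mathcal E$ and $\mathcal E'$, so that $|\mathcal E-\mathcal E'|\le W$.

Let $\chi_1=\chi_0(kr)$, with $r$ the distance to the first tip. The two billiards coincide on its support. Integrating by parts,

$$\int\chi_1(\psi'\partial_x^2\psi-\psi\,\partial_x^2\psi')=-\int\partial_x\chi_1\,(\psi'\partial_x\psi-\psi\,\partial_x\psi')=O(1).$$

Insert Eq. (D1), and use $|\mathcal E(1+t)-\mathcal E'(1+t')|\ge cE/W$ and $\int(1-\chi_1)\psi\psi'=O(1/E)$. This gives $|\int\psi\psi'|\le CW\ell^{-100}$, and so

$$\Big|(\mathcal E-\mathcal E')\int\psi\psi'\Big|\le C\ell^{-68}.\tag{D7}$$

On the other hand, Green's formula expresses the left side of Eq. (D7) as $s\,\big|\int_h^{h'}\psi\,[\partial_y\psi']\,dx\big|$. The bracket is the jump across the added piece of barrier. Integer orders in Eq. (3) contribute to neither factor, so by Eq. (D5),

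$$\psi=c_1u\,(k(x-h))^{1/2}+O\big((k(x-h))^{3/2}\big),$$

$$[\partial_y\psi']=c_2u'\,k^{1/2}(h'-x)^{-1/2}+O\big(k^{3/2}(h'-x)^{1/2}\big),$$

where $|c_1|$ and $|c_2|$ are bounded above and below. The integral is $\tfrac\pi2c_1c_2\,uu'\xi+O(\xi^2)$. Since $|uu'|\ge\ell^{-16}$, its modulus is at least $c\ell^{-54}$. This contradicts Eq. (D7) and proves the claim.

Consequently, within any interval of length $\ell^{-17}/k$, the values of $h$ for which the window is rich have diameter at most $\ell^{-38}/k$. Their total measure is at most $C\ell^{-21}$.

The parameter sets involved are measurable, since eigenvalues and spectral projections depend continuously on $(s,h)$. By Fubini's theorem and Markov's inequality, the set of $(s,h)$ for which a fraction $c\ell^{-19}$ of the windows is rich has measure at most $C\ell^{-2}$. Together with Eq. (D3) and the counting above, this shows that the exceptional set has measure at most $C(\log E)^{-2}$.

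This bound is summable over $E=2^j$. By the Borel–Cantelli lemma, almost every $(s,h)$ is exceptional for only finitely many $j$. For general $E$, use the largest power of $2$ not exceeding $E$. ∎
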